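\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate,booktabs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calY}{\mathcal{Y}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sw}{Sw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

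\begin{document}

\title[$M_{23}$ is a tame Galois group over every global field]{The Mathieu group $M_{23}$ is a tame Galois group\\ over every global field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Jackson, Lee, Poonen, Pries, and Zhang recently realized the Mathieu group $M_{23}$ over $\Q$, and regularly over $\Q(t)$. We strengthen both results. For infinitely many primes $p$, there is a tamely ramified $M_{23}$-extension of $\Q$ in which the only ramified finite primes are $23$ and $p$. For every field $k$, there is a tamely ramified regular $M_{23}$-extension of $k(t)$. For every finite $k$, this extension can be chosen to ramify at a single place, which settles the minimal ramification problem for $M_{23}$ over all the fields $\F_q(t)$. The proofs combine sieve methods with a study of the known $M_{23}$-cover at the primes dividing $|M_{23}|$. In particular, we show that its primes of bad reduction are exactly $2$, $3$, and $23$.
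\end{abstract}

\maketitle

\section{Introduction}

\subsection{The inverse Galois problem with restricted ramification}

Once a finite group $G$ is known to be a Galois group over $\Q$, one can ask how little ramification is needed. Birch \cite{Birch} asked whether $G$ always has a tamely ramified realization. Boston and Markin \cite{BM} conjectured a formula for the least number of ramified places; for a simple group it predicts one.

The last sporadic group to be realized over $\Q$ was $M_{23}$, by Huang, Jackson, Lee, Poonen, Pries, and Zhang \cite{M23}. Their two explicit $M_{23}$-extensions are unramified outside $\{2,3,23\}$ and $\{2,7,23\}$, respectively. We answer Birch's question for $M_{23}$, and at the same time lower the number of finite primes to two.

\begin{theorem}\label{T:Q}
For infinitely many primes $p$, there exists a tamely ramified Galois extension of $\Q$ with group $M_{23}$ whose ramified finite primes are exactly $23$ and $p$, and whose subfields of degree $23$ have discriminant $23^{18}p^{22}$. The number of such primes $p\le B$ is $\gg B^{3/4}/\log B$ as $B\to\infty$.
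\end{theorem}

This falls short of the Boston--Markin conjecture for $M_{23}$, which we do not prove. Section~\ref{S:limits} shows that no specialization of the cover of \cite{M23} can prove it, and that two finite primes is the minimum for its tame $M_{23}$-specializations.

\subsection{Regular Galois extensions}

By a \defi{$G$-extension} we mean a Galois field extension with group $G$. A $G$-extension of $k(t)$ is \defi{regular} if it is linearly disjoint from $\overline{k}$ over $k$. The corresponding morphism of curves $Y\to\PP^1_k$ is then called a \defi{$G$-cover}. Theorem~1.3 of \cite{M23} gives a regular $M_{23}$-extension of $k(t)$ when $k$ has characteristic $0$. We remove the hypothesis on $k$.

\begin{theorem}\label{T:all fields}
For every field $k$, there exists a tamely ramified regular $M_{23}$-extension of $k(t)$.
\end{theorem}

\begin{example}\label{Ex:23}
The proof passes through some wildly ramified covers, one of which can be written down. Over any field $k$ of characteristic $23$, the splitting field of
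\[
x^{14}(x-2)^7(x+7)^2-t
\]
is a regular $M_{23}$-extension of $k(t)$.
\end{example}

In positive characteristic, Theorem~\ref{T:all fields} follows by extension of constants from the next result. It is optimal, since a nontrivial regular extension of $\F_q(t)$ must ramify somewhere.

\begin{theorem}\label{T:Fq}
Let $q$ be any prime power. For infinitely many places $P$ of $\F_q(t)$, there exists a tamely ramified regular $M_{23}$-extension of $\F_q(t)$ ramified only at $P$.
\end{theorem}

Thus the function field analogue of the Boston--Markin conjecture, formulated by Bary-Soroker, Entin, and Fehm \cite[Conjecture~1.4]{BEF}, holds for $M_{23}$ and every $q$.

\subsection{Previous work}

All our extensions are derived from the cover constructed in \cite{M23}. Section~\ref{S:cover} lists what we take from that paper. The other closely related results are as follows.
\begin{itemize}
\item The cover has good reduction at primes not dividing $|M_{23}|$, by Grothendieck's theory \cite{SGA1}. Raynaud's criterion \cite[Th\'eor\`eme~0]{Raynaud} applies at $7$ and $11$, but not at $5$.
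\item Abhyankar \cite{Abhyankar} found the wildly ramified realization $x^{23}+tx^3+1$ in characteristic $2$; see also \cite{CMT}. We know of no earlier realization over $\F_p(t)$ for $p=3,5,23$.
\item Plans and Vila \cite{PV} studied Birch's question by specializing covers. Bary-Soroker and Schlank \cite{BS} bounded numbers of ramified primes by combining specialization with sieves. We follow these strategies over $\Q$.
\item Over $\F_q(t)$, the minimal ramification conjecture is proved in \cite{BEF} for abelian groups and for many symmetric and alternating groups. That paper also removes tame ramification at infinity by polynomial substitutions, as we do. Shusterman \cite{Shusterman} proved a counting version of the conjecture in the limit of large $q$ prime to $|G|$.
\end{itemize}

\subsection{Outline of our approach}

\begin{enumerate}[\upshape 1.]
\item The cover of \cite{M23} has three branch points, with ramification indices $2,23,23$. At a prime $p$ of bad reduction, each branch point of index prime to $p$ gives a \emph{tail}, a cover in characteristic $p$ with one tame and one wild branch point.
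\item The degree $23$ quotient of the cover has genus $4$. This bounds the conductors of the tails.
\item For $p=5,7,11$, the bound and two known fibers show that there are no tails. So the reduction is good.
\item For $p=2,3,23$, a tail yields an $M_{23}$-cover over $\F_p$ whose largest upper ramification break is less than $1/2$.
\item Over $\Q$, we specialize at $t=a/b$, where, up to fixed factors, $a$ is a square and $a^2+23b^2$ is prime. Xiao's extension \cite{Xiao} of the Friedlander--Iwaniec theorem \cite{FI98} supplies such pairs.
\item Over $\F_q$, we pull back along a polynomial. In characteristics $2,3,23$, the bound $1/2$ lets us remove the wild ramification using an irreducible polynomial. In the other characteristics, we find the polynomial by the half-dimensional sieve.
\end{enumerate}

\subsection{Consequences}

\begin{corollary}
\hfill
\begin{enumerate}[\upshape (a)]
\item Every Hilbertian field has an $M_{23}$-extension.
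\item For every $r\ge1$, every global field has a tamely ramified $M_{23}^r$-extension.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), specialize the extension in Theorem~\ref{T:all fields}. For (b), write the global field $k$ as a finite separable extension of $k_0=\Q$ or $\F_q(t)$, with Galois closure $\widetilde k$. By Theorems \ref{T:Q} and~\ref{T:Fq}, there are $r$ distinct tame $M_{23}$-extensions of $k_0$ not contained in $\widetilde k$. Since $M_{23}$ is nonabelian and simple, their compositum has group $M_{23}^r$ and meets $\widetilde k$ in $k_0$. Take its compositum with $k$.
\end{proof}

\section{Reduction of covers}\label{S:reduction}

In this section, $G$ is a nonabelian finite simple group, $E$ is a finite extension of $\Q_p$ with valuation ring $\calO$ and residue field $\kappa$, and $\phi\colon Y\to\PP^1_E$ is a $G$-cover. The material is essentially known; see \cite{Beckmann} for Lemma~\ref{L:purity}, and \cite{Raynaud,Wewers} for tails. We give proofs because we need statements with no hypothesis on the Sylow subgroups of $G$.

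\subsection{Gauss valuations}

A valuation is \defi{unramified} in a Galois extension if its inertia groups are trivial. This includes separability of the residue extension.

\begin{lemma}\label{L:purity}
Let $z$ be a coordinate on $\PP^1_E$ whose Gauss valuation is unramified in $E(Y)$. Let $\calY$ be the normalization of $\PP^1_\calO$ in $E(Y)$. Let $U$ be the residue class of a point $\bar s\in\PP^1(\Fbar_p)$. Suppose that $U$ contains either exactly one branch point $s$, of index $e$, or no branch point, in which case put $e=1$.
\begin{enumerate}[\upshape (a)]
\item We have $p\nmid e$. Above $\bar s$, the special fiber of $\calY$ is smooth and has ramification index $e$. Over $\C_p$, the preimage of $U$ is a disjoint union of open disks.
\item Let $z_0\in U$ be an $E$-point that is not a branch point. If $e=1$, the fiber above $z_0$ is unramified over $E$. Otherwise its inertia group has order $e/\gcd(e,m)$, where $m$ is the intersection multiplicity of $z_0$ and $s$.
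\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calO'$ be the completed maximal unramified extension of $\calO$. By uniqueness, $s$ is defined over $\calO'$. If there is no branch point, let $s$ be any $\calO'$-point of $U$. The completed local ring of $\PP^1_{\calO'}$ at $\bar s$ is $A=\calO'[[z_s]]$, where $z_s$ is an equation for $s$.

The ring $A'=A[z_s^{1/e}]$ is regular. The normalized pullback of $\calY$ to $A'$ is unramified in codimension $1$, by hypothesis and Abhyankar's lemma. It is therefore split, by purity of the branch locus. So every component of $\calY_A$ is dominated by $\operatorname{Spec}A'$, and equals it because its ramification index along $z_s=0$ is $e$. Since it is generically unramified on the special fiber, $p\nmid e$. All the assertions can now be read off from $A\subset A'$.
\end{proof}

\subsection{Berkovich curves}

We view curves over $\C_p$ as Berkovich spaces. For a finite morphism $Z\to\PP^1$ from a smooth connected projective curve, we use the following facts \cite[\S\S3--5]{ABBR}.
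\begin{enumerate}[\upshape (B1)]
\item A point $x\in Z$ of type $2$ has a residue curve $Z_x$ over $\Fbar_p$, whose closed points are the tangent directions at $x$. The degree of the morphism along a direction is the ramification index of the map of residue curves at that point.
\item Given finitely many points of type $2$, there is a finite tree $\calT\subset\PP^1$ containing them and the branch points whose preimage is a skeleton of $Z$. The vertices of $\calT$ other than branch points have type $2$. Edges of the skeleton map homeomorphically onto edges of $\calT$, and the retractions onto the two graphs are compatible.
\item The genus of $Z$ is the first Betti number of a skeleton plus $\sum_x g(Z_x)$.
\end{enumerate}

Let $y\in Y$ have type $2$, with stabilizer $G_y$. Its inertia group is the kernel of the action of $G_y$ on $Y_y$. This is a $p$-group, because $|\C_p^\times|$ is divisible. If it is trivial, then $Y_y\to\PP^1$ is Galois with group $G_y$. Given a coordinate $z$, let $\xi(r)$ be the point of $\PP^1$ corresponding to the disk $|z|\le r$.

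\begin{lemma}\label{L:descent}
Let $z$ be a coordinate over $E$, and let $\rho\in p^\Q$ have order $b$ modulo $|E^\times|$. Suppose that $\xi(\rho)$ has a single preimage $y$ in $Y$. Then the valuation of $E(z)$ defined by $\xi(\rho)$ is unramified in $E(Y)$. The residue extension defines a $G$-cover of $\PP^1_\kappa$ whose pullback along $\bar z\mapsto\bar z^{\,b}$ becomes $Y_y\to\PP^1$ over $\Fbar_p$.
\end{lemma}

\begin{proof}
The residue field of $E(z)$ is $\kappa(w)$, where $w$ is the reduction of $z^b/a$ for some $a\in E$ with $|a|=\rho^b$. The decomposition group is $G$. The inertia group is solvable and normal in $G$, hence trivial. So the residue extension has group $G$. It is regular because $G$ has no nontrivial cyclic quotient. Its compositum with $\Fbar_p(\bar z)$, where $\bar z^{\,b}=w$, is a subfield of $\Fbar_p(Y_y)$ on which $G$ acts faithfully, so it is the whole field.
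\end{proof}

\subsection{Tails}\label{S:tails}

Now suppose that $\phi$ has exactly three geometric branch points. Let $\xi_0$ be the point where the paths between them meet. Say that $\phi$ has \defi{good reduction} if the inertia groups above $\xi_0$ are trivial, and \defi{bad reduction} otherwise.

If the reduction is good, then after enlarging $E$, Lemma~\ref{L:purity} applies to every residue class of a coordinate sending the branch points to $0,1,\infty$. Hence $p$ divides no ramification index, and $\calY$ is smooth. Its geometric special fiber is connected by Zariski's connectedness theorem, so $\xi_0$ has a single preimage.

\begin{proposition}\label{P:tail}
Suppose that $\phi$ has bad reduction. Let $s$ be a branch point of index $e$ prime to $p$. Choose a coordinate $z$ with $z(s)=0$ and $\xi_0=\xi(R)$ for some $R$. For $0<r\le R$, let $N(r)$ be the number of connected components of $\phi^{-1}\{|z|<r\}$.
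\begin{enumerate}[\upshape (a)]
\item There is a largest $\rho$ with $N(\rho)=|G|/e$. It satisfies $\rho\in p^\Q$ and $\rho<R$.
\item For $y$ above $\xi(\rho)$, the map $Y_y\to\PP^1$ is Galois with group $G_y$. It has ramification index $e$ at $0$, is wildly ramified at $\infty$, and is unramified elsewhere.
\end{enumerate}
\end{proposition}

We call $Y_y\to\PP^1$ the \defi{tail} at $s$.

\begin{proof}
By (B2), there are radii $0=r_0<r_1<\dots<r_j=R$, with $r_1,\dots,r_j\in p^\Q$, such that for $r\in(r_i,r_{i+1}]$, the number $N(r)$ counts the components of $\phi^{-1}\{|z|\le r_i\}$. On the first interval it is $|G|/e$. So $\rho$ exists and is one of $r_1,\dots,r_j$.

Each component of $\phi^{-1}\{|z|<\rho\}$ has a stabilizer of order $e$. The inertia group at $y$ fixes every direction at $y$, so it stabilizes one of these components. Being a $p$-group, it is trivial. In particular, $\rho\ne R$.

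After enlarging $E$ and scaling $z$, apply Lemma~\ref{L:purity} to all the residue classes at $\xi(\rho)$ other than $\infty$. This gives the ramification of the tail away from $\infty$. It also shows that $\phi^{-1}\{|z|\le\rho\}$ consists of the points above $\xi(\rho)$ with open disks attached, so it has $(G:G_y)$ components. Maximality of $\rho$ gives $|G_y|\ne e$. A connected tame cover of $\PP^1$ branched only at $0$ and $\infty$ is totally ramified at $0$. Hence the tail is wild at $\infty$.
\end{proof}

\subsection{Conductors}

Consider a Galois cover of curves over $\Fbar_p$ whose group is a transitive subgroup of $S_d$. Let $I$ be the inertia group at a wildly ramified point, with upper ramification groups $I^v$ and largest break $\sigma>0$. For $H\le S_d$, let $\ind H$ be $d$ minus the number of orbits of $H$. The Swan conductor of the permutation representation is the integer
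\[
\Sw=\int_0^\sigma\ind I^v\,dv.
\]
The branch point contributes $\ind I+\Sw$ to the Riemann--Hurwitz formula for the degree $d$ quotient \cite[VI.\S\S2--4]{Serre}. A tame base change of ramification index $b$ multiplies $\sigma$ and $\Sw$ by $b$.

\begin{lemma}\label{L:HA}
If the wild inertia group $P$ has order $p$, and the image of $I$ in $\operatorname{Aut}P$ has order $m$, then $m\sigma\in\Z$.
\end{lemma}

\begin{proof}
The centralizer of $P$ in $I$ is abelian of index $m$, and its largest upper break is $m\sigma$. Apply the Hasse--Arf theorem.
\end{proof}

\section{The Mathieu group \texorpdfstring{$M_{23}$}{M23}}

\subsection{The group and the cover}\label{S:cover}

From now on, $G=M_{23}\le A_{23}$. We use the following facts from \cite{ATLAS}. Table~\ref{tab:cycles} lists the primes dividing $|G|$. The subgroups of order divisible by $23$ are $\Z/23\Z$, $23{:}11$, and $G$. The normalizer of a subgroup of order $5$, $7$, or $11$ acts on it through a group of order $4$, $3$, or $5$, respectively. The pointwise stabilizer of three points is $2^4{:}A_5$. An element of order divisible by $7$ has order $7$, or has cycles of lengths $2,7,14$. All element orders other than $23$ are at most $15$.

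\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
\toprule
order of $g$ & $2$ & $3$ & $5$ & $7$ & $11$ & $23$\\
\midrule
cycle type & $1^72^8$ & $1^53^6$ & $1^35^4$ & $1^27^3$ & $1^1 11^2$ & $23^1$\\
$\ind\langle g\rangle$ & $8$ & $12$ & $16$ & $18$ & $20$ & $22$\\
\bottomrule
\end{tabular}
\medskip
\caption{Elements of prime order in $M_{23}$}\label{tab:cycles}
\end{table}

The next theorem collects Propositions 3.11, 3.12, 3.18(b), and 3.21, Corollary~3.13, Examples 1.2 and 3.17, and Remark~3.28 of \cite{M23}. From Table~3 of that paper we use only the divisibilities given by the Newton polygons.

\begin{theorem}[\cite{M23}]\label{T:input}
There is a $G$-cover $\phi\colon Y\to\PP^1_\Q$ branched exactly at $t=0$ and $t=\pm\sqrt{-23}$, with indices $2,23,23$. The degree $23$ quotient $X=Y/M_{22}$ has genus $4$. For nonzero $t_0\in\PP^1(\Q)$, let $K_{t_0}$ be the splitting field of the fiber above $t_0$.
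\begin{enumerate}[\upshape (a)]
\item The fibers of $X$ above $2$ and $-3703/947$ are the number fields defined by the monic integer polynomials $F_1$ and $F_2$ of \cite[Examples 1.2 and 3.17]{M23}, respectively. The second is unramified at $3$.
\item For $t_0=-1545209/264829$, we have $\Gal(K_{t_0}/\Q)\simeq M_{22}$.
\item For nonzero $t_0\in\PP^1(\Q_{23})$, the inertia group of the fiber has order divisible by $7$, $15$, or $23$. If $v_{23}(t_0)\ge3$, its order is divisible by $7$.
\item Complex conjugation has order $2$ on every $K_{t_0}$.
\end{enumerate}
\end{theorem}

\subsection{A bound from the genus}

Suppose that $p\ne23$ is a prime of bad reduction. In the coordinate
\[
u=\frac{\sqrt{-23}-t}{\sqrt{-23}+t},
\]
the branch points of index $23$ are $0$ and $\infty$, and the third is $1$. Apply Proposition~\ref{P:tail} with $z=u$ and with $z=1/u$. We obtain radii $\rho_\pm<1$ and two tails. Let $I_\pm$ and $\Sw_\pm$ be their inertia groups and Swan conductors at the wild point. Let $n_\pm$ be the number of orbits of $I_\pm$ on $\{1,\dots,23\}$.

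Let $\Omega\subset X$ be the preimage of the annulus $\rho_+<|u|<1/\rho_-$, and let $c$ be its number of connected components.

\begin{proposition}\label{P:genus}
We have $c\le n_\pm$, and
\[
\Sw_+ + \Sw_- +(n_+-c)+(n_--c)\le8.
\]
If $c=n_+$, then the degrees of the components of $\Omega$ are the orbit sizes of $I_+$.
\end{proposition}

\begin{proof}
The group of each tail contains a $23$-cycle. So above each boundary point of the annulus, $X$ has a single point $x_\pm$, whose residue curve is the degree $23$ quotient of the tail. Let $g_\pm$ be its genus. The Riemann--Hurwitz formula reads $2g_\pm-2=-46+22+(23-n_\pm)+\Sw_\pm$, so
\begin{equation}\label{E:RH}
\Sw_\pm=2g_\pm+n_\pm-1.
\end{equation}

By (B1), exactly $n_\pm$ directions at $x_\pm$ lead into $\Omega$, and their degrees are the orbit sizes of $I_\pm$. A component of $\Omega$ is finite over the annulus. Its degree is the sum of the degrees of the directions at $x_+$ leading into it, and likewise for $x_-$. This proves $c\le n_\pm$ and the last assertion.

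Choose a skeleton as in (B2) with $x_\pm$ among its vertices. Its intersection with $\Omega\cup\{x_+,x_-\}$ can be collapsed to a connected graph with $c+2$ vertices and $n_++n_-$ edges. Hence (B3) gives
\[
4\ge g_++g_-+(n_++n_--c-1).
\]
Multiply by $2$ and substitute \eqref{E:RH}.
\end{proof}

\subsection{The primes of bad reduction}

\begin{proposition}\label{P:good}
The primes of bad reduction of $\phi$ are exactly $2$, $3$, and $23$. For every other prime $p$, the Gauss valuation of $\Q_p(t)$ is unramified in $\Q_p(Y)$, and $\phi$ reduces to a $G$-cover of $\PP^1_{\F_p}$ branched exactly at $0,\pm\sqrt{-23}$, with indices $2,23,23$.
\end{proposition}

\begin{proof}
The primes $2$ and $23$ divide ramification indices, so they are bad. For any other $p$, the point $\xi_0$ is the Gauss point of $t$. If $p$ is good, the assertions in the second sentence follow from Lemmas \ref{L:descent} and~\ref{L:purity}.

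We have $3703^2+23\cdot947^2=2^{11}\cdot3^6\cdot23$. If $3$ were good, Lemma~\ref{L:purity}(b) would make the fiber above $-3703/947$ ramified at $3$. This contradicts Theorem~\ref{T:input}(a).

Primes not dividing $|G|$ are good, since the inertia groups above $\xi_0$ are $p$-groups. It remains to rule out bad reduction at $p\in\{5,7,11\}$. In these cases the wild inertia groups of the tails would have order $p$. By Lemma~\ref{L:HA} and Table~\ref{tab:cycles}, each of $\Sw_\pm$ would be at least $16/4$, $18/3$, or $20/5$, respectively. For $p=7$, this contradicts Proposition~\ref{P:genus}. For $p=5$ or $11$, it forces $\Sw_\pm=4$ and $c=n_+$.

We claim that $I_+$ has exactly one fixed point. Let $P$ be its subgroup of order $p$. For $p=11$, the claim holds because $P$ is normal in $I_+$ and has exactly one fixed point. For $p=5$, let $\gamma\in I_+$ generate $I_+/P$. Since $\Sw_+=4$, it acts on $P$ with order $4$, and so does $\gamma^3$. No element of $2^4{:}A_5$ acts in this way on a subgroup of order $5$. Hence $\gamma^3$ permutes the three fixed points of $P$ nontrivially, so $\gamma$ acts on them as a transposition. This proves the claim.

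By Proposition~\ref{P:genus}, exactly one component $W$ of $\Omega$ has degree $1$. The annulus was defined canonically from the pair $\{\pm\sqrt{-23}\}$, so it and $W$ are stable under $\Gal(\overline{\Q}_p/\Q_p)$. Since $-23$ is not a square in $\Q_p$, every $t_0\in\Q_p$ has $|u(t_0)|=1$, and so lies in the annulus. The point of $W$ above $t_0$ is then a $\Q_p$-point of $X$. Thus $F_1$ and $F_2$ both have roots in $\Z_p$. But $F_2$ has no root modulo $5$, and $F_1$ has no root modulo $11$; see Appendix~\ref{A:roots}.
\end{proof}

\subsection{Covers in characteristics 2, 3, and 23}

\begin{proposition}\label{P:wild}
For $p\in\{2,3,23\}$, there is a $G$-cover of $\PP^1_{\F_p}$ branched exactly at $0$ and $\infty$, tame at $0$, whose largest upper break at $\infty$ is less than $1/2$.
\end{proposition}

\begin{proof}
Suppose first that $p=2$ or $3$. Then $u$ is defined over $\Q_p$. By Proposition~\ref{P:genus}, one of the two tails has $\Sw\le4$. Its group has order divisible by $23p$, so it is $G$. Choose a totally ramified extension $E/\Q_p$ whose value group contains the radius of the tail. Lemma~\ref{L:descent} shows that the tail descends to a $G$-cover over $\F_p$.

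For $0<v\le\sigma$, the group $I^v$ contains an element of order $p$. So $\sigma\le4/12$ if $p=3$, and $\sigma\le4/8$ if $p=2$. Suppose that $p=2$ and $\sigma=1/2$. Then the wild inertia group $P$ has $\ind P=8$, so it has the same orbits as any involution $g\in P$. Every element of $P$ is then a product of some of the eight transpositions of $g$, and Table~\ref{tab:cycles} gives $P=\langle g\rangle$. Lemma~\ref{L:HA} now gives $\sigma\in\Z$, a contradiction.

Now suppose that $p=23$. Take the tail at $t=0$, using the coordinate $z=t$. Its group has order divisible by $2\cdot23$, so it is $G$. Let $b$ be the order of its radius $\rho$ modulo $|\Q_{23}^\times|$. By Lemmas \ref{L:descent} and~\ref{L:purity}(b), the fiber above a small nonzero $t_0\in\Q_{23}$ has ramification index at most $2$ over $\Q_{23}(23^{1/b})$. So its ramification index over $\Q_{23}$ divides $2b$. Theorem~\ref{T:input}(c) gives $7\mid b$.

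Apply Lemma~\ref{L:descent} with $E=\Q_{23}(23^{7/b})$. We obtain a $G$-cover $\psi$ of $\PP^1_{\F_{23}}$ whose pullback along $w=\bar z^{\,7}$ is the tail. Thus $\psi$ is branched exactly at $0$ and $\infty$, and is tame at $0$. Let $g$ be the genus of the degree $23$ quotient of the tail; by (B3), $g\le4$. The Swan conductor of the tail satisfies $2g-2=-46+8+22+\Sw$, so $\Sw=2g+14$. It is also $7$ times the Swan conductor of $\psi$. Hence $g=0$, and $\psi$ has Swan conductor $2$ and break $2/22=1/11$.
\end{proof}

\begin{proof}[Proof of Example~\ref{Ex:23}]
The degree $23$ quotient of $\psi$ has genus $0$ and one point above $\infty$, so it is given by a polynomial. By the Riemann--Hurwitz formula, it has three points above $0$. The seventh power of an inertia generator at $0$ is an involution, so the three ramification indices are $14,7,2$. After affine changes of coordinates over $\F_{23}$, we have $w=x^{14}(x-2)^7(x-\beta)^2$. Then
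\[
\frac{dw}{w}=\frac{(14+2\beta)x+28\beta}{x(x-2)(x-\beta)}\,dx.
\]
There are no further critical points, so $\beta=-7$.
\end{proof}

\section{Specializations}

\subsection{Local conditions}

By Krasner's lemma, the splitting field over $\Q_\ell$ of the fiber above $t_0\in\Q_\ell$ is locally constant away from the branch points.

\begin{lemma}\label{L:local}
For $\ell\in\{2,3,23\}$, there is a nonempty open set $U_\ell\subset\Q_\ell^\times$ above which the fibers are unramified if $\ell=2$ or $3$, and have inertia group of order $7$ if $\ell=23$.
\end{lemma}

\begin{proof}
It suffices to find one such fiber. For $\ell=2$ or $3$, we have $\sqrt{-23}\in\Q_\ell$. The unique point of $X$ above $\sqrt{-23}$ has an analytic local parameter $w$ over $\Q_\ell$ such that $t-\sqrt{-23}=cw^{23}$ with $c\in\Q_\ell^\times$. For large $n$, the fiber above $\sqrt{-23}+c\,\ell^{23n}$ consists of the points $w=\ell^n\zeta$ with $\zeta^{23}=1$. It is unramified.

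For $\ell=23$, take $t_0=-1545209/264829$, which has valuation $3$. By Theorem~\ref{T:input}(b,c), the inertia group is a subgroup of $M_{22}$ of order divisible by $7$. It is tame, hence cyclic, and it fixes a point. So its order is $7$.
\end{proof}

\subsection{One additional prime}

We need the following consequence of the asymptotic formula in \cite[Theorem~1.1]{Xiao}.

\begin{theorem}[Xiao]\label{T:Xiao}
Let $f\in\Z[x,y]$ be a primitive positive definite quadratic form with $f(x,1)\not\equiv x(x+1)\pmod2$. For large $B$, the number of $(x,y)\in\Z^2$ such that $f(x,y^2)$ is a prime at most $B$ is $\gg_f B^{3/4}/\log B$.
\end{theorem}

A prime has boundedly many representations by $f$, so the same bound holds for the number of primes obtained.

\begin{proposition}\label{P:one more}
Let $S$ be a finite set of primes containing $2,3,23$. For each $\ell\in S$, let $U_\ell\subset\Q_\ell^\times$ be nonempty and open. Then, for $\gg B^{3/4}/\log B$ primes $p\le B$, there exists $t_0\in\Q$ lying in every $U_\ell$ such that $K_{t_0}$ is an $M_{23}$-extension of $\Q$, unramified at the finite primes outside $S\cup\{p\}$, with ramification index $23$ at $p$.
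\end{proposition}

\begin{proof}
Let $\Pi$ be the product of the primes in $S$. Since $\Z[1/\Pi]$ is dense in $\prod_{\ell\in S}\Q_\ell$, there are integers $a_0,b_0$, with $a_0$ a power of $\Pi$, such that $a_0/b_0$ lies in every $U_\ell$. Write $a_0^2+23b_0^2=dn_0$, where $d>0$ divides a power of $\Pi$ and $\gcd(n_0,\Pi)=1$. Choose a power $M$ of $\Pi$, divisible by $d\Pi$, such that for each $\ell\in S$, every element of $b_0/a_0+(M/a_0)\Z_\ell$ has its reciprocal in $U_\ell$. Define
\[
f(x,y)=\frac{(a_0y)^2+23(Mx+b_0y)^2}{d}.
\]
This form is integral and positive definite, and $f\equiv n_0y^2\pmod\Pi$. Its leading coefficient $23M^2/d$ has no prime factor outside $S$. So $f$ is primitive, and Theorem~\ref{T:Xiao} applies.

Suppose that $p=f(x,y^2)$ is a prime outside $S$. Then $\gcd(y,\Pi)=1$ and $\gcd(x,y)=1$. Put
\[
a=a_0y^2,\qquad b=Mx+b_0y^2,\qquad t_0=a/b.
\]
Since $b/a=b_0/a_0+Mx/(a_0y^2)$, the number $t_0$ lies in every $U_\ell$.

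Let $\ell\notin S$ be prime. It does not divide both $a$ and $b$. At $\ell$, the intersection multiplicity of $t_0$ with the branch point $0$ is $v_\ell(a)$, which is even. The multiplicities with $\pm\sqrt{-23}$ have sum $v_\ell(a^2+23b^2)=v_\ell(p)$. By Proposition~\ref{P:good} and Lemma~\ref{L:purity}(b), the field $K_{t_0}$ is unramified at $\ell$ if $\ell\ne p$, and has ramification index $23$ at $p$. By Theorem~\ref{T:input}(d), its Galois group also has even order, so it is $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Q}]
Apply Proposition~\ref{P:one more} with $S=\{2,3,23\}$ and the sets of Lemma~\ref{L:local}. The inertia groups have order $7$ at $23$ and order $23$ at $p$, so they are tame. By Table~\ref{tab:cycles}, the discriminant of a degree $23$ subfield has exponents $18$ and $22$ at these primes. It is positive because $G\le A_{23}$.
\end{proof}

\subsection{Limits of specialization}\label{S:limits}

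\begin{proposition}
\hfill
\begin{enumerate}[\upshape (a)]
\item Every $K_{t_0}$ is ramified at $23$ and $\infty$. For all but finitely many $t_0$, it is ramified at another prime.
\item No tamely ramified $M_{23}$-extension of $\Q$ is unramified outside $\{23,\infty\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is Theorem~\ref{T:input}(c,d). By Hermite's theorem, the fields $K_{t_0}$ unramified outside $\{23,\infty\}$ lie in a single number field $F$. The corresponding $t_0$ lie in $\phi(Y(F))$, which is finite by Faltings's theorem.

An extension as in (b) would have ramification index $e\le15$ at $23$, and hence root discriminant $23^{1-1/e}<19$. But, unconditionally, every number field of degree at least $10^7$ has root discriminant greater than $22$ \cite{Odlyzko}.
\end{proof}

\section{Pullbacks over finite fields}

In this section we prove Theorem~\ref{T:Fq}. Pullbacks of covers are always normalized.

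\begin{lemma}\label{L:connected}
The pullback of a $G$-cover of $\PP^1_k$ along a nonconstant map $h\colon\PP^1_k\to\PP^1_k$ is a $G$-cover, provided that $h$ is \'etale above at least one branch point.
\end{lemma}

\begin{proof}
Over $\overline k$, the intersection of the two function fields is the fixed field of some $H\le G$. It is unramified above the given branch point, so $H$ contains all the inertia groups above that point. These generate $G$, by simplicity.
\end{proof}

\subsection{Removing wild ramification}

The next lemma is a form of an estimate of Fontaine \cite[\S1]{Fontaine}.

\begin{lemma}\label{L:Krasner}
Let $L$ be a ramified finite Galois extension of $F=\F_q((s))$, with largest upper break $\sigma$. Let $\iota_1,\iota_2$ be continuous $\F_q$-embeddings of $F$ in $M=\F_q((1/T))$ such that
\[
v\bigl(\iota_1(s)-\iota_2(s)\bigr)>(1+\sigma)\,v(\iota_1(s)).
\]
If $L$ becomes unramified after base change along $\iota_1$, then the same holds for $\iota_2$.
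\end{lemma}

\begin{proof}
Replace $\F_q$ by $\Fbar_q$, and normalize $v$ so that $v(\iota_1(s))=v(\iota_2(s))=1$. Let $f$ be the minimal polynomial of a uniformizer of $L$. By hypothesis, $\iota_1f$ has a root $\beta\in M$, so $v((\iota_2f)(\beta))>1+\sigma$. Let $\pi$ be a root of $\iota_2f$ nearest to $\beta$, and put $i=v(\beta-\pi)$. Then
\[
v((\iota_2f)(\beta))=\sum_{\pi'}\min\{i,\,v(\pi'-\pi)\},
\]
where $\pi'$ ranges over the roots of $\iota_2f$. The right side increases with $i$, and equals $1+\sigma$ when $i=\max_{\pi'\ne\pi}v(\pi'-\pi)$ \cite[IV.\S3, Lemma~3]{Serre}. So $i$ exceeds this maximum, and Krasner's lemma gives $\pi\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Fq} in characteristics $2$, $3$, $23$]
Take the cover of Proposition~\ref{P:wild} over $\F_q$, with coordinate $z$. Let $L/F$ be its completion above $\infty$, so $F=\F_q((1/z))$ and $\sigma<1/2$. The fixed field in $LF^{\mathrm{ur}}$ of a lift of Frobenius is a finite totally ramified extension of $F$ over which $L$ becomes unramified. Identify it with $\F_q((1/T))$, and write $z=A(T)$, a Laurent series with a pole of some order $m$ at $\infty$. For every $n\ge1$, the extension $L$ also becomes unramified under $z\mapsto A(T^n)$.

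Put $N=mn$ and $j=\lfloor\sigma N\rfloor$. By Weil's bound, the number of monic irreducible polynomials of degree $N$ with the next $j$ coefficients prescribed is $q^{N-j}/N+O(q^{N/2})$; see \cite[\S2]{Cohen}. Since $\sigma<1/2$, this is positive for large $n$. So there is an irreducible $P\in\F_q[T]$ of degree $N$ whose top $j+1$ coefficients agree with those of $A(T^n)$. Then $1/P-1/A(T^n)$ vanishes at $\infty$ to order at least $N+j+1>(1+\sigma)N$.

Pull back along $z=P(T)$. This map is \'etale above $0$, so the result is a $G$-cover by Lemma~\ref{L:connected}. It is unramified at $\infty$ by Lemma~\ref{L:Krasner}. Hence it is ramified only at $P$, and tamely there. Varying $n$ gives infinitely many $P$.
\end{proof}

\subsection{Irreducible values of a quadratic polynomial}

In the remaining characteristics, we will need an irreducible polynomial $h^2-\nu$ with $\deg h$ divisible by $2$ or $23$. Fix an odd prime power $q$ and a generator $\gamma$ of $\F_q^\times$. There are $(q+1)/2\ge2$ elements $a\in\F_q$ such that $a^2-\gamma$ is a nonsquare. So we may fix a nonsquare $\nu$ such that $\gamma+\nu$ is a nonzero square.

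\begin{proposition}\label{P:h}
Let $n=11n'$, where $n'$ is a sufficiently large prime. There exists $h\in\F_q[T]$ of degree $q^n-1$ such that $h^2-\nu$ is irreducible.
\end{proposition}

Call a monic irreducible $f\in\F_q[x]$ of degree $n$ \defi{primitive} if its roots generate $\F_{q^n}^\times$. The following lemma is a twisted version of the theorem of Ore, Gleason, and Marsh on linearized polynomials \cite[Theorem~3.63]{LN}.

\begin{lemma}\label{L:Ore}
Let $f\in\F_q[x]$ be primitive of degree $n$. Suppose that $g=\sum_{i=0}^na_iy^i\in\F_q[y]$ satisfies $g(y)g(-y)=\nu-f(y^2)$. Put $h=\sum_{i=0}^na_iT^{q^i-1}$. Then $h^2-\nu$ is irreducible over $\F_q$.
\end{lemma}

\begin{proof}
Let $\theta=\sqrt\nu\in\F_{q^2}$, and let $\tau$ be the $q$th power map on $\Fbar_q$. As $\F_q$-linear operators, $\tau\theta=-\theta\tau$. The roots of $h-\theta$ are the nonzero elements of $V=\ker(g(\tau)-\theta)$. This space is stable under $\tau^2$, and has dimension $n$ because $a_0\ne\theta$. For $v\in V$, we have
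\[
g(-\tau)g(\tau)v=g(-\tau)\theta v=\theta g(\tau)v=\nu v,
\]
so $f(\tau^2)v=0$. Thus $V$ is a line over $\F_q[x]/(f)$, with $x$ acting as $\tau^2$. Since $f$ is primitive, $\tau^2$ is transitive on $V-\{0\}$. So $h-\theta$ is irreducible over $\F_{q^2}$. The field generated over $\F_q$ by one of its roots contains $\theta$, and therefore has degree $2\deg h$.
\end{proof}

For monic $d\in\F_q[x]$, let $\chi(d)$ be the quadratic character of $(-1)^{\deg d}d(0)$. The function $\chi$ is completely multiplicative. Below, $\pi$ denotes a monic irreducible polynomial. If $\chi(\pi)=1$, then a root of $\pi$ is a square in the field that it generates. The characteristic polynomial $g_\pi$ of a square root satisfies $g_\pi(y)g_\pi(-y)=(-1)^{\deg\pi}\pi(y^2)$. Since $n$ is odd, multiplying these identities shows that Proposition~\ref{P:h} follows from Lemma~\ref{L:Ore} and the next statement.

\begin{proposition}\label{P:sieve}
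For $n$ as in Proposition~\ref{P:h}, there is a primitive $f$ of degree $n$ such that $\chi(\pi)=1$ for every $\pi$ dividing $f-\nu$.
\end{proposition}

\subsection{The sieve}

The proof of Proposition~\ref{P:sieve} adapts Iwaniec's treatment of primes of the form $x^2+y^2+1$ \cite{Iwaniec}. We use the fundamental lemma and the half-dimensional sieve in the following form \cite[Chapters 6, 11, and 14, especially Theorem~11.13]{FI10}.

\begin{theorem}\label{T:sieve}
Consider a family of $H$ positive integers and a set $\calP$ of primes. For squarefree $d$ composed of primes in $\calP$, write the number of members divisible by $d$ as $\varrho(d)H+r_d$, where $\varrho$ is multiplicative and $0\le\varrho(\ell)<1$ for $\ell\in\calP$. Put $V(z)=\prod_{\ell\in\calP,\,\ell<z}(1-\varrho(\ell))$ and $R(D)=\sum_{d<D}|r_d|$. Suppose that, for constants $\lambda$ and $L$,
\[
\frac{V(w)}{V(z)}\le\Bigl(\frac{\log z}{\log w}\Bigr)^{\lambda}\Bigl(1+\frac L{\log w}\Bigr)\qquad(2\le w<z).
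\]
Let $S(z)$ count the members with no prime factor in $\calP$ less than $z$.
\begin{enumerate}[\upshape (a)]
\item We have $S(z)\ll_{\lambda,L}HV(z)+R(z)$.
\item If $\lambda=1/2$ and $s=\log D/\log z\in[1,2]$, then, for an absolute constant $c_0>0$,
\[
S(z)\ge HV(z)\bigl(c_0\sqrt{s-1}-O_L((\log D)^{-1/6})\bigr)-R(D).
\]
\end{enumerate}
\end{theorem}

To apply this to polynomials, fix $Q$ large in terms of $q$, and label the monic irreducibles of each degree $k$ by distinct rational primes in $[Q^k,2Q^k)$. Replace each polynomial by the product of the labels of its irreducible factors. Sifting up to $z=Q^K$ then means sifting by irreducibles of degree less than $K$. The sum $R(Q^N)$ involves only polynomials of degree less than $N$.

\begin{proof}[Proof of Proposition~\ref{P:sieve}]
Implied constants depend only on $q$. Fix $0<\delta<1/20$, and take $n$ large in terms of $q$ and $\delta$. Write $|d|=q^{\deg d}$ and $\Phi(d)=\#(\F_q[x]/d)^\times$.

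Let $\calA$ be the set of generators of $\F_{q^n}^\times$ of norm $\gamma$. Then $\#\calA=\varphi(q^n-1)/\varphi(q-1)$. A prime factor of $q^n-1$ either divides $q^{11}-1$ or exceeds $n'$, and there are $O(n/\log n)$ of the second kind. Hence $\#\calA\gg q^n$. For $\alpha\in\F_{q^n}$, let $f_\alpha$ be its characteristic polynomial over $\F_q$. For $\alpha\in\calA$, put $m_\alpha=f_\alpha-\nu$. Then $-m_\alpha(0)=\gamma+\nu$, so $\chi(m_\alpha)=1$.
\smallskip

\emph{Distribution in residue classes}: Let $d$ be monic, squarefree, prime to $x$, and of degree less than $n$. We claim that, uniformly in $d$,
\begin{equation}\label{E:level}
\#\{\alpha\in\calA: d\mid m_\alpha\}=\frac{\#\calA}{\Phi(d)}+O\bigl(q^{n/2+o(n)}\bigr).
\end{equation}
Detect the congruence $f_\alpha\equiv\nu$ using the Dirichlet characters $\eta$ modulo $d$. The trivial character gives the main term. The indicator function of $\calA$ is a linear combination of characters $\psi$ of $\F_{q^n}^\times$. The absolute values of its coefficients sum to at most $2^\omega=q^{o(n)}$, where $\omega$ is the number of prime factors of $q^n-1$. If $\eta$ is nontrivial, then so is the Dirichlet character
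\[
J\longmapsto\psi(J(0))\,\eta\bigl(\mathrm{N}_{\F_{q^n}/\F_q}J\bigr)
\]
of $\F_{q^n}[x]$ modulo $xd$, because the norm is surjective on units modulo $d$. Weil's bound for its sum over monic linear polynomials gives $\bigl|\sum_{\alpha\ne0}\psi(\alpha)\eta(f_\alpha)\bigr|\le(\deg d)\,q^{n/2}$. This proves \eqref{E:level}.
\smallskip

\emph{Lower bound}: Let $\calP=\{\pi:\chi(\pi)=-1\}$ and $\varrho=1/\Phi$. For each sign, the number of $\pi$ of degree $k$ with $\chi(\pi)=\pm1$ is $q^k/(2k)+O(q^{k/2})$. So $V(Q^k)=Ck^{-1/2}(1+O(1/k))$ for some $C>0$, and Theorem~\ref{T:sieve} applies with $\lambda=1/2$. Take
\[
K=\lceil(1/2-2\delta)n\rceil,\qquad z=Q^K,\qquad D=Q^{(1/2-\delta)n}.
\]
Then $1+\delta\le s\le2$, and \eqref{E:level} gives $R(D)\le q^{(1-\delta)n+o(n)}$. So the number of $\alpha\in\calA$ for which $m_\alpha$ has no factor in $\calP$ of degree less than $K$ is
\begin{equation}\label{E:lower}
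\gg\delta^{1/2}q^nn^{-1/2}.
\end{equation}
\smallskip

\emph{Upper bound}: Suppose that such an $m_\alpha$ has a factor in $\calP$. Since $\chi(m_\alpha)=1$ and $K>n/3$, it has exactly two, counted with multiplicity. Thus $m_\alpha=a\pi_1\pi_2$ with $\pi_1,\pi_2\in\calP$ and $K\le\deg\pi_1\le\deg\pi_2$. Here $\deg\pi_1\le n/2$, $\deg a\le4\delta n$, and all the irreducible factors of $a$ have $\chi=1$.

Fix $b=a\pi_1$, and put $N=n-\deg b\ge K$. Both $\pi_2$ and $b\pi_2+\nu$ are irreducible. Apply Theorem~\ref{T:sieve}(a), with $\lambda=2$ and $z=Q^N$, to the polynomials $J(bJ+\nu)$ with $J$ monic of degree $N$, now sifting by all irreducibles. The density is $1/|\pi|$ if $\pi\mid b$ and $2/|\pi|$ otherwise, and $R(z)=0$. So the number of possible $\pi_2$ is
\[
\ll\frac{|b|}{\Phi(b)}\cdot\frac{q^N}{N^2}\ll\frac{q^n}{n^2\,\Phi(a)\Phi(\pi_1)}.
\]
We have $\sum_{\pi_1}1/\Phi(\pi_1)\ll\delta$ and
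\[
\sum_a\frac1{\Phi(a)}\le\prod_{\substack{\chi(\pi)=1\\ \deg\pi\le4\delta n}}\Bigl(1+\frac{|\pi|}{(|\pi|-1)^2}\Bigr)\ll(\delta n)^{1/2}.
\]
Each $m_\alpha$ comes from $n$ values of $\alpha$. So the number of $\alpha$ under consideration is $\ll\delta^{3/2}q^nn^{-1/2}$. For small $\delta$, this is less than the count in \eqref{E:lower}. Take $f=f_\alpha$ for any remaining $\alpha$.
\end{proof}

\subsection{Removing tame ramification}

\begin{proof}[Proof of Theorem~\ref{T:Fq} in the remaining characteristics]
Take the tame cover of Proposition~\ref{P:good} over $\F_q$. We first produce a tame $G$-cover of a line with coordinate $s$, branched exactly at $s=\pm\sqrt\nu$ and $s=\infty$, whose index $e$ at $\infty$ divides $q^{11}-1$.

If $-23$ is not a square in $\F_q$, then $-23\nu$ is a square. Take $s=\sqrt{-23\nu}/t$. Then $e=2$.

If $-23$ is a square in $\F_q$, then $q$ is a square modulo $23$, so $23\mid q^{11}-1$. Choose a coordinate $z$ taking the values $0,\nu,\infty$ at $t=0,\sqrt{-23},-\sqrt{-23}$, and pull back along $z=s^2$. The result is a $G$-cover by Lemma~\ref{L:connected}. It is unramified at $s=0$ by Abhyankar's lemma, and $e=23$.

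In both cases, pull back along $s=h(T)$, with $h$ as in Proposition~\ref{P:h}. This map is \'etale above $\pm\sqrt\nu$, so the result is a tame $G$-cover. Since $e$ divides $\deg h$, it is unramified at $T=\infty$. Hence it is ramified only at the place $h^2-\nu$. Varying $n$ gives infinitely many places.
\end{proof}

This completes the proofs of Theorems \ref{T:Fq} and~\ref{T:all fields}.

\appendix
\section{Two polynomials without roots}\label{A:roots}

The coefficients of $F_2$ modulo $5$, starting with the constant term, are
\[
1,0,4,3,4,1,4,0,0,3,1,1,4,1,4,2,1,0,0,4,2,1,0,1.
\]
So $F_2$ agrees on $\F_5^\times$ with $2+x+3x^2+x^3$. Its values at $0,\dots,4$ are $1,2,4,4,3$.

The coefficients of $F_1$ modulo $11$, starting with the constant term, are
\[
3,5,4,1,1,9,7,8,4,4,8,1,6,1,8,10,6,9,8,4,5,3,0,1.
\]
So $F_1$ agrees on $\F_{11}^\times$ with
\[
5+9x+10x^2+3x^3+9x^4+8x^5+2x^6+6x^7+x^8+8x^9.
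\]
Its values at $0,\dots,10$ are $3,6,4,3,4,10,8,7,6,9,4$.

\end{document}
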